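\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hg}{\operatorname{Hg}_{\rm der}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cone}{\operatorname{cone}}
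\newcommand{\cl}{\operatorname{cl}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\dR}{\widehat{L\Omega}}
\newcommand{\DB}{\underline{\Omega}}

\title[A Lefschetz (2,2)-theorem]{A Lefschetz (2,2)-theorem for log terminal projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex projective variety, with rational singular cohomology groups $H^j(X)$. Write $\Ch^p(X)\subset H^{2p}(X)$ for the span of the $p$-th Chern classes of algebraic vector bundles. For smooth $X$, the Hodge conjecture in codimension $p$ is the equality
\[\Ch^p(X)=H^{2p}(X)\cap F^pH^{2p}(X,\C),\]
and the case $p=1$ is the theorem of Lefschetz.

For singular $X$ the right side is defined by Deligne's mixed Hodge theory [D], but the equality fails. Bloch [J, Appendix A] found a counterexample with $p=2$, and Barbieri-Viale and Srinivas [BVS] found one with $p=1$. Biswas and Srinivas [BS] repaired the case $p=1$ on normal varieties by requiring the class to be Zariski locally trivial; see [BRS] for seminormal varieties. They asked whether, for normal $X$ and all $p$,
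\begin{equation}\label{BSq}
\Ch^p(X)=L^pH^{2p}(X)\cap F^pH^{2p}(X,\C),
\end{equation}
where $L$ is the Leray filtration for the map $X_{an}\to X_{Zar}$.

Two other formulations have been considered since. Arapura [A] replaced vector bundles by motivic cohomology. He proved that every Hodge class of degree $2$ is motivic, and conjectured the same in all degrees for varieties defined over $\Qbar$. Arapura and Kang [AK] found constraints on Chern classes coming from K\"ahler differentials, and Bhatt [B] considered the Hodge conjecture with $F$ replaced by the finer filtration $F_{\rm der}$ coming from the derived de Rham complex. Put
\[\Hg^p(X)=H^{2p}(X)\cap F^p_{\rm der}H^{2p}(X,\C).\]
Thus a class lies in $\Hg^1(X)$ if it vanishes in $H^2(X,\cO_X)$, and in $\Hg^2(X)$ if it vanishes in $H^4(X,[\cO_X\to L_X])$, where $L_X$ is the cotangent complex. One always has $\Ch^p(X)\subset\Hg^p(X)$. Over $\C$, Bloch's construction defeats both formulations when $p=2$.

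We show that both become correct for the singularities of the minimal model program. Call a normal projective variety $X$ \emph{log terminal} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. Our Main Theorem is the following.

\begin{thm}\label{main}
Let $X$ be a log terminal complex projective variety, and let $Y\to X$ be a resolution. Assume one of the following conditions.
\begin{itemize}
\item[(a)] The Hodge conjecture holds in codimension $2$ on $Y\times C$ for every smooth projective curve $C$.
\item[(b)] $CH_0(Y)$ is supported on a closed subset of dimension at most $3$.
\end{itemize}
Then every class in $H^4(X)\cap F^2$ comes from motivic cohomology, and
\[\Ch^2(X)=\Hg^2(X).\]
\end{thm}

By (a), the classical Hodge conjecture in codimension $2$ is equivalent to the equality $\Ch^2=\Hg^2$ for all log terminal varieties. Condition (b) involves no conjecture. It holds for log terminal Fano varieties of any dimension, and for uniruled fourfolds. There is no restriction on the field of definition or on the dimension of the singular locus. If the singularities are isolated, the conclusion takes the form given in [BS] for divisors, and \eqref{BSq} holds for $p=2$ (Corollary~\ref{isolated}).

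The case of $1$-cycles, which is singled out in [BS], is more elementary.

\begin{thm}\label{curves}
Let $X$ be a complex projective variety of dimension $n\ge2$ with rational singularities. Every class in $H^{2n-2}(X)\cap F^{n-1}$ is a rational combination of classes of complete curves in the smooth locus, and so lies in $\Ch^{n-1}(X)$.
\end{thm}

In all the remaining codimensions there are counterexamples.

\begin{thm}\label{sharp}
Let $3\le p\le n-2$. There is a complex projective $n$-fold $X$, with singularities locally of the form $xy=zw$, such that $\Ch^p(X)\ne\Hg^p(X)$. It has a resolution $Y$ such that the Hodge conjecture holds on $Y\times C$, in all codimensions, for every smooth projective curve $C$.
\end{thm}

Granting the classical Hodge conjecture, we conclude that $\Ch^p=\Hg^p$ holds for all log terminal $n$-folds \emph{if and only if} $p\le2$ or $p\ge n-1$. In particular it holds in every codimension when $n\le 4$. We also give an example showing that $F_{\rm der}$ cannot be replaced in Theorem~\ref{main} by $F$, or by $L\cap F$.

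The proof of Theorem~\ref{main} has three steps. The first is a structure theorem, which is unconditional. Its terminology is made precise in Definition~\ref{acyc}.

\begin{thm}\label{structure}
If $\pi:Y\to X$ is a resolution of a log terminal projective variety, then the cone of $\one_X\to\pi_*\one_Y$, in the category of rational motives over $X$, is divisible by the Lefschetz motive.
\end{thm}

Hence the singularities affect motivic cohomology of weight $2$ only through groups of weight $1$, and these are controlled by Hodge theory. In the second step we use this to lift a Hodge class to motivic cohomology. In the third we lift further to $K_0(X)$, using the comparison of $K$-theory with cyclic homology [CHSW] in the form given by Elmanto and Morrow [EM].

Theorem~\ref{structure} is proved by following the motive through Koll\'ar's relative minimal model program [K1]. The same strategy has been used for dual complexes [dFKX] and for vanishing theorems [BK]. The closest earlier motivic result that we know is due to Burke, Popa and Shen [BPS]. They determine the motivic cohomology of normal projective varieties in weights $0$ and $1$, and prove that the top group in weight $2$ vanishes for isolated log terminal singularities in dimension at least $3$. The $(1,1)$ theorem for klt varieties is in [S].

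We do not know whether Theorem~\ref{main} extends to all rational singularities. For varieties defined over $\Qbar$ one may expect $\Ch^p=\Hg^p$ with no restriction at all. We show that this follows from Arapura's conjecture (Corollary~\ref{qbar}), and that it implies the Bloch--Beilinson conjecture for $0$-cycles on surfaces (Remark~\ref{BB}).

\section{Some preliminaries}

Varieties are quasi-projective over $\C$ unless stated otherwise, and resolutions are projective. Chow groups, $K$-groups and motives have rational coefficients. Tate twists on singular cohomology are often omitted.

\subsection{The derived Hodge filtration}

Let $X$ be projective, possibly reducible, and let $k$ be $\Q$ or $\C$. The Hodge-completed derived de Rham complex $\dR_{X/k}$ has graded pieces $\bigwedge^qL_{X/k}[-q]$. For $k=\C$ it maps, as a filtered complex, to the Du Bois complex $\DB_X^\bullet$, and both compute $H^*(X,\C)$ [B], [DB]. By definition, $F^p_{\rm der}$ is the image of the cohomology of $\dR^{\ge p}_{X/\C}$. The filtration $F_{\rm der}$ is functorial and multiplicative, and it equals $F$ when $X$ is smooth.

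The cohomology of $\DB_X^{\ge p}$ is the cdh cohomology of $\Omega^{\ge p}_{-/\C}$. It injects into $H^*(X,\C)$ with image $F^p$. Put
\[\Ob^p_k(X)=\cone\big(R\Gamma(X,L\Omega^{<p}_{X/k})\to R\Gamma_\cdh(X,\Omega^{<p}_{-/k})\big).\]
The full complex $\dR_{-/k}$ satisfies cdh descent [B], [EM]. Hence there is a triangle
\begin{equation}\label{tri}
R\Gamma(X,\dR^{\ge p}_{X/k})\to R\Gamma_\cdh(X,\dR^{\ge p}_{-/k})\to\Ob^p_k(X)[-1].
\end{equation}
For $k=\C$ it gives an exact sequence
\begin{equation}\label{obs}
0\to F^p_{\rm der}H^{2p}(X,\C)\to F^pH^{2p}(X,\C)\xrightarrow{\ o\ }H^{2p-1}(\Ob^p_\C(X)).
\end{equation}
Here $\Ob^p_\C(X)$ is the cohomology of a complex of Zariski sheaves supported on the singular locus. That complex has a filtration with graded pieces
\begin{equation}\label{pieces}
\cone\big(\textstyle\bigwedge^qL_{X/\C}\to\DB^q_X\big)[-q],\qquad 0\le q<p.
\end{equation}

\begin{lemma}\label{pull}
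The elements of $\Ch^p(X)$ are the classes $f^*\cl(v)$, where $f:X\to V$ is a morphism to a smooth projective variety and $v\in CH^p(V)$. In particular $\Ch^p(X)\subset\Hg^p(X)\cap L^pH^{2p}(X)$.
\end{lemma}

\begin{proof}
Some twist of a given vector bundle is globally generated, so the bundle is pulled back from the product of a Grassmannian and a projective space. Taking products, every element of $K_0(X)$ is pulled back from some $V$. On $V$, Chern classes span the algebraic classes, and these lie in $F^p_{\rm der}\cap L^p$. Both filtrations are functorial.
\end{proof}

\begin{lemma}\label{local}
If $X$ has isolated singularities, every Zariski locally trivial class $\alpha\in F^pH^{2p}(X,\C)$ lies in $F^p_{\rm der}$.
\end{lemma}

\begin{proof}
The target of $o$ is a direct sum of stalks at the singular points. Let $U$ be a neighbourhood of one such point with $\alpha|_U=0$. The restriction map $H^{2p}(X,\DB^{\ge p}_X)\to H^{2p}(U,\DB^{\ge p}_U)$ factors through the corresponding group of logarithmic forms on a compactified simplicial resolution of $U$. By [D, 8.1.15] that group injects into $H^{2p}(U,\C)$. So $\alpha$ vanishes in $H^{2p}(U,\DB_U^{\ge p})$, and the stalk of $o(\alpha)$ at the point is zero.
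\end{proof}

\subsection{Motives and the regulator}

Let $\DM(S)$ be the category of constructible rational motives over $S$, as in [CD]. We use the six operations, with proper base change, localization and purity. We also use two further properties: $\one\to\nu_*\one$ is an isomorphism for a finite bijective morphism $\nu$, and $\DM(\C(S))$ is the colimit of the categories $\DM(U)$ over the dense open subsets $U\subset S$.

For $a:X\to\operatorname{Spec}\C$, put $h(X)=a_*\one_X$. For $N\in\DM(\C)$, put
\[H^j_M(N,p)=\Hom(\one,N(p)[j]).\]
Then $H^j_M(X,p):=H^j_M(h(X),p)$ is the cdh motivic cohomology used in [A] and [BPS]. For smooth $X$ we have $H^{2p}_M(X,p)=CH^p(X)$.

There is an exact tensor functor $R$ from $\DM(\C)$ to the bounded derived category of graded-polarizable mixed Hodge structures, such that $H^jRh(X)=H^j(X)$; see [H], [T]. It induces the regulator
\[\rho:H^j_M(N,p)\to H^j_\cH(N,p):=\Hom(\Q,RN(p)[j]).\]
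On Chow groups of smooth projective varieties, $\rho$ is given by the cycle class and the Abel--Jacobi map. In this category of Hodge structures $\Ext^2=0$, so $\Ext^1(\Q,-)$ is right exact and there are exact sequences
\begin{equation}\label{abs}
0\to\Ext^1(\Q,H^{j-1}(X)(p))\to H^j_\cH(X,p)\to\Hom(\Q,H^j(X)(p))\to0.
\end{equation}
Moreover $\Ext^1(\Q,H)=0$ when $H$ is pure of weight $\ge0$.

Let $\cM(S)\subset\DM(S)$ be the thick subcategory generated by the objects $f_*\one_T$ with $f:T\to S$ projective. These are the cohomological motives of [AZ]. By resolution of singularities and induction on dimension, it suffices to use smooth $T$. Put
\[\cI(S)=\cM(S)(-1).\]
This is a thick subcategory of $\cM(S)$, since $\one(-1)[-2]$ is a summand of $h(\PP^1)$.

The next lemma is a known consequence of the Lefschetz theorem; compare [A], [V].

\begin{lemma}\label{wt1}
For $N\in\cM(\C)$ and all $j$, the map $\rho:H^j_M(N,1)\to H^j_\cH(N,1)$ is bijective. Equivalently, $\rho:H^j_M(N,2)\to H^j_\cH(N,2)$ is bijective for $N\in\cI(\C)$.
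\end{lemma}

\begin{proof}
By the five lemma we may take $N=h(V)$, with $V$ smooth, projective and connected. Both sides vanish unless $j=1$ or $2$; for the right side, use \eqref{abs} and weights. For $j=1$, the map is $\log:\C^*\otimes\Q\cong\C/\Q(1)$. For $j=2$, it identifies $\Pic^0(V)\otimes\Q$ with the first term of \eqref{abs}, and $NS(V)\otimes\Q$ with the last.
\end{proof}

\subsection{Acyclic morphisms}

\begin{lemma}\label{push}
{\rm(i)} For every morphism $g:S\to S'$, we have $g_*\cM(S)\subset\cM(S')$, and hence $g_*\cI(S)\subset\cI(S')$.

{\rm(ii)} If $T$ is smooth and $j:U\to T$ is a dense open subset, then the cone of $\one_T\to j_*\one_U$ lies in $\cI(T)$.
\end{lemma}

\begin{proof}
Part (i) is clear for projective $g$. In general it reduces to showing that $g_*\one_V\in\cM(S')$ for every $g:V\to S'$ with $V$ smooth. We prove this statement together with (ii), by induction on dimension.

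Stratify $T\setminus U$ by smooth locally closed subsets $\iota:Z\to T$, of codimensions $c\ge1$. By purity, the cone in (ii) is an iterated extension of shifts of the objects $\iota_*\one_Z(-c)$. By induction these lie in $\cI(T)$.

Now factor $g:V\to S'$ as $\bar g j$, where $j:V\to T$ is a dense open subset of a smooth variety and $\bar g$ is projective. By (ii), $j_*\one_V\in\cM(T)$. Hence $g_*\one_V\in\cM(S')$.
\end{proof}

\begin{defn}\label{acyc}
A projective morphism $f:T\to S$ is \emph{acyclic} if the cone of $\one_S\to f_*\one_T$ lies in $\cI(S)$.
\end{defn}

Theorem~\ref{structure} asserts that $\pi$ is acyclic in this sense.

\begin{lemma}\label{basic}
Let $f:T\to S$ be projective.

{\rm(i)} If $g:T'\to T$ is acyclic, then $f$ is acyclic if and only if $fg$ is.

{\rm(ii)} If $f$ is an isomorphism outside a closed subset $Z\subset S$, and $f^{-1}(Z)\to Z$ is acyclic, then $f$ is acyclic.

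{\rm(iii)} If $S$ and $T$ are smooth and connected, and $f$ is surjective with rationally connected general fibre, then $f$ is acyclic. This applies in particular when $f$ is birational.
\end{lemma}

\begin{proof}
Part (i) follows from the octahedral axiom and Lemma~\ref{push}(i). Part (ii) follows from localization and proper base change.

For (iii), let $P$ be the generic fibre, and let $\epsilon$ be a $0$-cycle of degree $1$ on $P$, with rational coefficients. Since $P$ is geometrically rationally connected, the cycle $\Delta_P-P\times\epsilon$ is rationally equivalent to one supported on $D\times P$, for some divisor $D$ [BlS]. So the cone of $\one\to h(P)$ is a direct summand of $h(\tilde D)(-1)[-2]$ over $\C(S)$, where $\tilde D$ is a resolution of $D$. Spreading out, $f$ is acyclic over a dense open subset $j:U\to S$.

Let $j':f^{-1}(U)\to T$ be the inclusion, and consider the commutative square
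\[\begin{array}{ccc}
\one_S&\longrightarrow&f_*\one_T\\
\downarrow&&\downarrow\\
j_*\one_U&\longrightarrow&f_*j'_*\one_{f^{-1}(U)}.
\end{array}\]
By Lemma~\ref{push}, the two vertical arrows and the bottom arrow have cones in $\cI(S)$. Hence so does the top arrow.
\end{proof}

\section{The motive of a log terminal singularity}

In this section we prove Theorem~\ref{structure}. We use the terminology of [KM], and the following known facts about a projective klt pair $(G,\Gamma)$.
\begin{itemize}
\item[(F1)] If $G\to V$ is a surjection with connected fibres onto a normal projective variety, and $-(K_G+\Gamma)$ is ample over $V$, then the general fibre is rationally connected [Z], [HM], and $V$ is log terminal [Am, Theorem 0.2].
\item[(F2)] The fibres of any resolution of $G$ are rationally chain connected [HM].
\end{itemize}
(To apply Ambro's theorem in (F1), add to $\Gamma$ a general ample $\Q$-divisor which makes the pair klt and $\Q$-linearly trivial over $V$.)

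We also need the following form of the minimal model program. It does not require $X$ to be $\Q$-factorial.

\begin{thm}[Koll\'ar {[K1]}, with {[BCHM]}]\label{mmp}
Let $(X,\Delta)$ be a projective klt pair. There is a resolution $Y_0\to X$, and a sequence of diagrams
\[Y_j\xrightarrow{\ \phi\ }Z_j\xleftarrow{\ \psi\ }Y_{j+1},\qquad 0\le j<m,\]
of birational morphisms of normal projective varieties over $X$, with $Y_m=X$, having the following properties. Let $\Theta_j$ be the sum of the strict transform of $\Delta$ and all prime divisors of $Y_j$ exceptional over $X$.
\begin{itemize}
\item[(1)] The pair $(Y_j,\Theta_j)$ is dlt, the components of $\lfloor\Theta_j\rfloor$ are $\Q$-Cartier, and $-(K_{Y_j}+\Theta_j)$ is $\phi$-ample.
\item[(2)] For some component $G$ of $\lfloor\Theta_j\rfloor$, the divisor $-G$ is $\phi$-ample.
\item[(3)] Either $\psi$ is an isomorphism, or $\phi$ and $\psi$ are small and $-G^+$ is $\psi$-ample for some component $G^+$ of $\lfloor\Theta_{j+1}\rfloor$.
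\end{itemize}
\end{thm}

Since (2) and (3) are essential for us, we recall how they arise. Choose a log resolution whose exceptional divisors $E_i$ support a relatively ample divisor $H=\sum h_iE_i$, with the real numbers $h_i$ linearly independent over $\Q$. Over $X$ we have $K_{Y_0}+\Theta_0\sim_\Q\sum e_iE_i$, with all $e_i>0$. Run the program with scaling of $H$. At each step, $\phi$ contracts all the curves on which a relatively nef divisor $D=\sum(e_i+rh_i)E_i$ is trivial.

Linear independence forces the vectors $(E_i\cdot C)_i$, for the contracted curves $C$, to be proportional. So each $E_i$ is $\Q$-linearly equivalent over $Z_j$ to a multiple of $K_{Y_j}+\Theta_j$. Since all $e_i>0$, this gives (2). By the negativity lemma, $-D$ is effective and its support is a union of fibres over $X$. If no $E_i$ is $\phi$-ample, then $G$ has coefficient $0$ in $D$. The general fibres of $G\to X$ then miss the support of $D$, so $\phi$ contracts $G$. Thus if $\phi$ is small, some $E_i$ is $\phi$-ample, and its transform on the flip is the divisor $G^+$ of (3).

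Flips exist by [BCHM]. Effectivity of $-D$ bounds $r$ away from $0$, so the program terminates by finiteness of models [BCHM]. It stops only when every $E_i$ has been contracted. The zero divisor is then relatively ample, so $Y_m=X$.

\begin{proof}[Proof of Theorem~\ref{structure}]
Any two resolutions are dominated by a third. So by Lemma~\ref{basic}(i) and (iii), it suffices to find one acyclic resolution. We use induction on $n=\dim X$, the case $n\le1$ being trivial.

The induction hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] A surjection $f:G\to V$ of log terminal projective varieties of dimension $<n$, with rationally connected general fibre, is acyclic.
\end{itemize}
Indeed, choose resolutions $G'\to G$ and $V'\to V$ such that $f$ lifts to $G'\to V'$. The two resolutions are acyclic by induction, and $G'\to V'$ is acyclic by Lemma~\ref{basic}(iii). Now Lemma~\ref{basic}(i) shows that $G'\to V$ is acyclic, and then that $f$ is.

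Apply Theorem~\ref{mmp} to $X$. Every component $G$ of $\lfloor\Theta_j\rfloor$ is normal. Lowering the coefficients of the other components slightly gives a plt pair. So adjunction gives a klt pair $(G,\Gamma)$ with $-(K_G+\Gamma)$ ample over $Z_j$ [KM, 2.39, 5.51], [K2, \S4.1]. In the same way, the components of $\lfloor\Theta_{j+1}\rfloor$ are log terminal.

We claim that $\phi$ is acyclic. Take $G$ as in (2). It contains every curve contracted by $\phi$, and the fibres of $\phi$ are connected. Hence $\phi$ is an isomorphism outside $\phi(G)$, and $\phi^{-1}\phi(G)=G$ as sets. In the Stein factorization
\[G\to V\to\phi(G),\]
the second map is therefore finite and bijective, hence acyclic. The first map is acyclic by (F1) and $(*)$. The claim follows from Lemma~\ref{basic}(i) and (ii).

Next we claim that $\psi$ is acyclic. We may assume that $\phi$ and $\psi$ are small, and take $G^+$ as in (3). As before, $\psi$ is an isomorphism outside $\psi(G^+)$, and $\psi^{-1}\psi(G^+)=G^+$. So the Stein factorization
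\[G^+\to V^+\to\psi(G^+)\]
has a finite bijective second map. Since $\psi$ is small, the first map is birational, and $V^+$ is the normalization of $\psi(G^+)$. The strict transform of $G^+$ on $Y_j$ is a component of $\lfloor\Theta_j\rfloor$, and it also maps birationally onto $V^+$. Applying (F1) to that component, we see that $V^+$ is log terminal. Hence $G^+\to V^+$ is acyclic by $(*)$, and so is $\psi$.

By Lemma~\ref{basic}(i), the morphisms $Y_j\to X$, $Z_j\to X$ and $Y_{j+1}\to X$ are either all acyclic or all not acyclic. Since $Y_m=X$, the resolution $Y_0\to X$ is acyclic.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Construction of a motivic class}

In this subsection $\pi:Y\to X$ is a resolution of a log terminal projective variety. By Theorem~\ref{structure} and Lemma~\ref{push}(i), there is a triangle
\begin{equation}\label{N}
h(X)\to h(Y)\to N,\qquad N\in\cI(\C).
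\end{equation}

\begin{prop}\label{cart}
Let $a\in H^j_\cH(X,2)$ and $y\in H^j_M(Y,2)$ satisfy $\pi^*a=\rho(y)$. Then there is $\xi\in H^j_M(X,2)$ with $\rho(\xi)=a$ and $\pi^*\xi=y$.
\end{prop}

\begin{proof}
By Lemma~\ref{wt1}, $\rho$ is bijective on $N$ in weight $2$. The image of $\rho(y)$ in $H^j_\cH(N,2)$ is zero, hence so is the image of $y$ in $H^j_M(N,2)$. Thus $y=\pi^*\xi'$ for some $\xi'$. The difference $a-\rho(\xi')$ comes from $H^{j-1}_\cH(N,2)=\rho H^{j-1}_M(N,2)$. So we may correct $\xi'$ by an element coming from $H^{j-1}_M(N,2)$.
\end{proof}

\begin{rmk}
For $j\ge5$, both $H^j_M(Y,2)$ and $H^j_\cH(Y,2)$ vanish. So \eqref{N} also gives $H^j_M(X,2)\cong H^j_\cH(X,2)$ for all $j\ge6$ and all log terminal $X$. In [BPS] the case of $j=\dim X+2$ and isolated singularities is treated.
\end{rmk}

To apply Proposition~\ref{cart} to a Hodge class, we must deal with the intermediate Jacobian of $Y$. For a smooth projective variety $T$, let $A^3(T)\subset H^3(T)$ be the sum of the images of all maps $H^1(D)(-1)\to H^3(T)$ induced by algebraic correspondences, with $D$ smooth and projective. It is a Hodge substructure, and algebraic correspondences preserve these subspaces.

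\begin{lemma}\label{H3}
Under condition {\rm(a)} or {\rm(b)} of Theorem~\ref{main},
\begin{equation}\label{star}
H^3(Y)=\pi^*H^3(X)+A^3(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y'$ be the disjoint union of resolutions of the irreducible components of $Y\times_XY$, with projections $p_1,p_2:Y'\to Y$. By [D, 8.2.5], the kernel of $p_1^*-p_2^*$ on $H^3(Y)$ is $\pi^*H^3(X)$. By (F2), $p_1(y)=p_2(y)$ in $CH_0(Y)$ for every $y\in Y'$. So by [BlS] the difference of the graphs of $p_1$ and $p_2$ is rationally equivalent to a cycle supported over a divisor of $Y'$. Resolving this divisor, we factor $p_1^*-p_2^*$ through a map
\[e:H^3(Y)\to H^1(D)(-1)\]
induced by an algebraic correspondence, with $D$ smooth and projective but possibly disconnected. Thus $\ker e\subset\pi^*H^3(X)$, and it suffices to prove that $H^3(Y)=\ker e+A^3(Y)$.

Assume (a). Choose a Hodge substructure $H'$ complementary to $\ker e$. It embeds in $H^1(D)(-1)$, so it is a quotient of $H^1(C)(-1)$ for some curve $C$. The resulting map $H^1(C)(-1)\to H^3(Y)$ is a Hodge class in $H^4(C\times Y)$, and is therefore algebraic. So $H'\subset A^3(Y)$.

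Assume (b). If $\dim Y\le2$, then $H^3(Y)=A^3(Y)$. Otherwise, the decomposition of the diagonal [BlS] shows that $H^3(Y)$ is the sum of $A^3(Y)$ and the images of algebraic maps $u:H^3(T)\to H^3(Y)$, with $T$ a smooth projective threefold.

Fix such a map $u$, and let $\ell$ be an ample class on $T$. The space $A^3(T)$ contains $\ell\cdot H^1(T)$, so it is the orthogonal sum of $\ell\cdot H^1(T)$ and its own primitive part. By the Hodge--Riemann relations, the intersection form on $A^3(T)$ is nondegenerate. The transpose of $eu$ has image in $A^3(T)$, by the hard Lefschetz theorem for $H^1(D)$. Hence $\ker(eu)\supset A^3(T)^\perp$, and
\[H^3(T)=\ker(eu)+A^3(T).\]
Applying $u$, we get $u(H^3(T))\subset\ker e+A^3(Y)$.
\end{proof}

\begin{prop}\label{motivic}
Assume \eqref{star}. If $\alpha\in H^4(X)\cap F^2$ and $\pi^*\alpha$ is algebraic, then $\alpha$ comes from $H^4_M(X,2)$.
\end{prop}

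\begin{proof}
Since $H^4(X)$ has weights $\le4$, the class $\alpha$ is an element of $\Hom(\Q,H^4(X)(2))$. Lift it to $a\in H^4_\cH(X,2)$, and choose $y\in CH^2(Y)$ with $\cl(y)=\pi^*\alpha$. Write $J(H)=\Ext^1(\Q,H(2))$. By \eqref{abs},
\[\pi^*a-\rho(y)\in J(H^3(Y)).\]
By \eqref{star} and right exactness, $J(H^3(Y))$ is generated by the image of $J(H^3(X))$ and the images, under algebraic correspondences, of groups $J(H^1(D)(-1))=\Pic^0(D)\otimes\Q$. The latter images consist of the invariants $\rho(y')$ of homologically trivial cycles $y'$ on $Y$.

So we may change $a$ by an element of $J(H^3(X))$, and $y$ by a homologically trivial cycle, to arrange that $\pi^*a=\rho(y)$. This does not change $\alpha$. Now apply Proposition~\ref{cart}.
\end{proof}

\subsection{Passage to vector bundles}

We use the motivic complexes of Elmanto and Morrow, tensored with $\Q$ and denoted $\Q(p)^{\rm mot}$. They have the following properties [EM, \S1]. There is a natural isomorphism of $H^{2p}(\Q(p)^{\rm mot}(X))$ with the Adams eigenspace $K_0(X)^{(p)}$. There is also a natural homotopy cartesian square
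\begin{equation}\label{EM}
\begin{array}{ccc}
\Q(p)^{\rm mot}(X)&\longrightarrow&R\Gamma(X,\dR^{\ge p}_{X/\Q})\\
\downarrow&&\downarrow\\
\Q(p)^\cdh(X)&\xrightarrow{\ c\ }&R\Gamma_\cdh(X,\dR^{\ge p}_{-/\Q}),
\end{array}
\end{equation}
where $\Q(p)^\cdh(X)$ computes $H^*_M(X,p)$. The left vertical map is an isomorphism for smooth $X$.

\begin{prop}\label{K0}
Let $X$ be projective, and let $\alpha\in\Hg^p(X)$ be the class of some $\xi\in H^{2p}_M(X,p)$. Then $\alpha\in\Ch^p(X)$ in each of the following cases:
\begin{itemize}
\item[(i)] $p=1$;
\item[(ii)] $p=2$ and $X$ has Du Bois singularities;
\item[(iii)] $X$ and $\xi$ are defined over $\Qbar$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{tri} and \eqref{EM}, the obstruction to lifting $\xi$ to $K_0(X)^{(p)}$ is an element $\omega\in H^{2p-1}(\Ob^p_\Q(X))$. If $\omega=0$, the lift is pulled back from $K_0(V)^{(p)}=CH^p(V)$ for some smooth projective $V$. Then $\alpha\in\Ch^p(X)$ by Lemma~\ref{pull}.

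We first show that $\omega$ has zero image in $H^{2p-1}(\Ob^p_\C(X))$. Compose $c$ with the map to the de Rham complex relative to $\C$. This gives a morphism $\theta$ of cdh sheaves from $\Q(p)^\cdh$ to the sheaf of complex singular cochains. By resolution of singularities, $\theta$ is determined by its restriction to smooth varieties. There, both sides are homotopy invariant complexes of \'etale sheaves of $\Q$-vector spaces. In the category of such complexes, $\Q(p)[2p]$ represents the reduced cohomology of $\PP^p/\PP^{p-1}$; transfers make no difference with rational coefficients [Ay, Th\'eor\`eme B.1]. So the morphisms in question form the one-dimensional space $H^{2p}(\PP^p,\PP^{p-1};\C)$.

Hence $\theta$ is a scalar multiple of the Betti realization, and $\theta(\xi)=\lambda\alpha$ for some $\lambda\in\C$. Since $H^{2p}(X,\DB_X^{\ge p})$ injects into $H^{2p}(X,\C)$, the image of $\omega$ is $o(\lambda\alpha)$. This is zero by \eqref{obs}.

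It remains to compare forms over $\Q$ with forms over $\C$. In case (i), $\Ob^1_\Q(X)=\Ob^1_\C(X)$. In case (ii), the transitivity triangle
\[\Omega^1_{\C/\Q}\otimes_\C\cO_X\to L_{X/\Q}\to L_{X/\C}\]
and its cdh sheafification show that the fibre of $\Ob^2_\Q(X)\to\Ob^2_\C(X)$ is a shift of $\Omega^1_{\C/\Q}\otimes_\C\Ob^1_\C(X)$. This vanishes, because $\cO_X\cong\DB^0_X$.

In case (iii), let $X_0$ be the model over $\Qbar$. Then $\omega$ comes from the obstruction $\omega_0$ on $X_0$. Since $L_{\Qbar/\Q}=0$, we have $\Ob^p_\Q(X_0)\otimes_{\Qbar}\C=\Ob^p_\C(X)$. So $\omega_0=0$, and hence $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every Hodge class in $H^4(Y)$ is algebraic. This is part of (a), and under (b) it is [BlS, Theorem 1]. By Lemma~\ref{H3} and Proposition~\ref{motivic}, every class in $H^4(X)\cap F^2$ comes from $H^4_M(X,2)$. Log terminal singularities are rational [KM, 5.22], hence Du Bois [Ko]. So Proposition~\ref{K0}(ii) gives $\Hg^2(X)\subset\Ch^2(X)$. The reverse inclusion is Lemma~\ref{pull}.
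\end{proof}

In the same way, Lemma~\ref{wt1} and Proposition~\ref{K0}(i) recover the equality $\Ch^1(X)=\Hg^1(X)$ for every projective $X$.

\begin{cor}\label{isolated}
Let $X$ be as in Theorem~\ref{main}, with isolated singularities. Then $\Ch^2(X)$ consists exactly of the Zariski locally trivial classes in $H^4(X)\cap F^2$. In particular, \eqref{BSq} holds for $p=2$.
\end{cor}

\begin{proof}
Classes in $L^2$ are Zariski locally trivial. Combine Theorem~\ref{main} with Lemmas~\ref{pull} and \ref{local}.
\end{proof}

\begin{rmk}
Suppose only that $X$ is log terminal and \eqref{star} holds, for instance that $H^3(Y)=0$. The classes in $L^2H^4(Y)$ are algebraic [BO]. So the same proof gives $\Ch^2(X)=L^2H^4(X)\cap\Hg^2(X)$, with no appeal to the Hodge conjecture.
\end{rmk}

\begin{cor}\label{qbar}
Let $X$ be any projective variety defined over $\Qbar$. If every class in $H^{2p}(X)\cap F^p$ comes from $H^{2p}_M(X,p)$, as Arapura conjectures, then $\Ch^p(X)=\Hg^p(X)$.
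\end{cor}

\begin{proof}
A motivic class on $X$ is defined on $X_0\times U$, for some smooth connected $\Qbar$-variety $U$. Specializing at a point of $U(\Qbar)$ does not change its cohomology class. Now apply Proposition~\ref{K0}(iii).
\end{proof}

\subsection{One-cycles}

\begin{proof}[Proof of Theorem~\ref{curves}]
Let $T\subset X$ be the intersection of $n-2$ general hyperplane sections. It is a surface with rational singularities, transverse to a Whitney stratification of $X$. Cup product with the Thom class of the linear space therefore identifies $H^2(T)(2-n)$ with $H^{2n-2}_T(X)$.

The complement $X\setminus T$ is a union of $n-2$ affine open sets, so its cohomology vanishes above degree $2n-3$. Thus the Gysin map
\[H^2(T)(2-n)\to H^{2n-2}(X)\]
is a surjection of mixed Hodge structures.

Let $\tilde T\to T$ be a resolution. Its exceptional curves have $H^1=0$, so $H^2(T)$ injects into $H^2(\tilde T)$ and is pure and polarizable. By semisimplicity, the given class lifts to a Hodge class $\beta\in H^2(T)$. Since $H^2(T,\cO_T)=H^2(\tilde T,\cO_{\tilde T})$, the exponential sequence shows that $\beta$ is a rational combination of very ample divisor classes.

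Represent these classes by curves $C$ avoiding the finitely many singular points of $T$. As $T$ is a complete intersection in $X$, these curves lie in the smooth locus of $X$. So each $\cO_C$ is a perfect complex on $X$, and its Chern character in degree $2n-2$ is the class of $C$.
\end{proof}

\section{Two examples}

The first example shows that the derived filtration is needed, even for a Fano variety with quotient singularities defined over $\Q$.

\begin{ex}
Let $\mu:\PP^2\times\PP^2\to X$ be the quotient by the involution exchanging the factors. Then $X$ is the cubic fourfold of singular plane conics. If $h_1,h_2$ are the two hyperplane classes, then $H^4(X)$ has basis $(h_1+h_2)^2$, $h_1h_2$, and it consists of Hodge classes. We claim that $h_1h_2\notin\Ch^2(X)$.

Along the diagonal $\Delta\cong\PP^2$, the cotangent bundle splits into eigenbundles $\Omega^+\oplus\Omega^-$, each isomorphic to $\Omega^1_\Delta$. Restriction and projection give a ring homomorphism
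\[r:\bigoplus_qH^q(\PP^2\times\PP^2,\Omega^q)\to\bigoplus_qH^q(\Delta,\textstyle\bigwedge^q\Omega^-).\]
We have $r(h_2)=-r(h_1)$, and $r(h_1)$ is a nonzero multiple of the hyperplane class. So $r(h_1h_2)\ne0$.

On the other hand, let $f:X\to V$ be a morphism to a smooth projective variety. Since $f\mu$ is invariant, its differential takes $\Omega^1_V$ into $\Omega^+$ along $\Delta$. So $r$ kills $(f\mu)^*H^2(V,\Omega^2_V)$, and the claim follows from Lemma~\ref{pull}.

Nevertheless $h_1h_2\in L^2H^4(X)$. Let $a$ denote the map from the analytic to the Zariski topology. The sheaves $R^qa_*\Q$ on $\PP^2\times\PP^2$ have no higher cohomology on semilocal schemes [BO], [CHK]. Since $\mu$ is finite, $R\mu_*\tau_{\le2}Ra_*\Q$ is therefore concentrated in degrees $\le2$. Hence the trace map for $\mu$ preserves $L^2H^4$, and $h_1h_2$ lies in $L^2$ upstairs. Thus \eqref{BSq} fails for this $X$.
\end{ex}

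The second example proves Theorem~\ref{sharp}. We embed a variant of Bloch's reducible threefold [J, Appendix A] in a smooth fivefold, and blow it up.

\begin{ex}\label{five}
Let $S$ be a smooth connected projective surface. Let $z=\sum n_ia_i$ be a $0$-cycle of degree $0$ on $S$, with distinct points $a_i$ and trivial image in the Albanese variety.

Let $T$ be the blow-up of $S\times\PP^1$ at the points $(a_i,0)$. Let $S_0$ and $S_\infty$ be the strict transforms of $S\times0$ and $S\times\infty$, and put $\Sigma=S_0\sqcup S_\infty$. We identify both $CH_0(S_0)$ and $CH_0(S_\infty)$ with $CH_0(S)$. Let $\ell_i$ be a line in the $i$-th exceptional plane, and put $\gamma=\sum n_i\ell_i$. Then $\gamma|_\Sigma=(z,0)$.

A homologically trivial cycle $y\in CH^2(T)$ has zero coefficients on the $\ell_i$ in the blow-up formula. So it is pulled back from $S\times\PP^1$, and
\begin{equation}\label{diag}
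y|_{S_0}=y|_{S_\infty}\quad\text{in }CH_0(S).
\end{equation}

Let $B$ be the projective completion of the line bundle $\cO_T(\Sigma)$. The zero section $T_1$ and the graph $T_2$ of the canonical section meet transversally along $\Sigma$. Put $W=T_1\cup T_2$. We have $\rho(\gamma|_\Sigma)=0$, because $z$ has trivial degree and Albanese image. By the Mayer--Vietoris sequence for $H^4_\cH(-,2)$, there is a class $\beta\in H^4(W)\cap F^2$ with
\[\beta|_{T_1}=\cl(\gamma),\qquad\beta|_{T_2}=0.\]

Let $X$ be the blow-up of $B\times\PP^1$ along $W\times0$. The ideal of the centre is locally $(fg,t)$, where $f$ and $g$ define $T_1$ and $T_2$. So $X$ is a fivefold, singular along a copy of $\Sigma$, with local equation $fg=tu$. In particular it is log terminal. The exceptional Cartier divisor $j:E\to X$ is a $\PP^1$-bundle $q:E\to W$. Using the Gysin map of this divisor, put
\[\alpha=j_*q^*\beta\in H^6(X)\cap F^3.\]

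We check that $\alpha\in\Hg^3(X)$. The singularities of $X$ are toroidal, so each $\DB^i_X$ is a sheaf in degree $0$ [GNPP, V.4]. The complexes \eqref{pieces} for $p=3$ therefore have coherent cohomology sheaves in degrees $\le2$, supported on a surface. Hence $H^5(\Ob^3_\C(X))=0$, and \eqref{obs} applies.

Suppose that $\alpha\in\Ch^3(X)$, and write $\alpha=f^*\cl(v)$ as in Lemma~\ref{pull}. Pull $v$ back to the smooth variety $q^{-1}(T_k)$, push it forward to $T_k$, and change the sign. This gives a cycle $y_k\in CH^2(T_k)$. Since
\[j^*\alpha=c_1(\cO_E(-1))\cdot q^*\beta,\]
we have $\cl(y_k)=\beta|_{T_k}$. By base change, $y_1|_\Sigma=y_2|_\Sigma$. Thus $y=\gamma-y_1+y_2$ is a homologically trivial cycle on $T$, with $y|_\Sigma=(z,0)$. By \eqref{diag}, $z=0$ in $CH_0(S)$.

If $p_g(S)>0$, Mumford's theorem [M] allows us to choose $z\ne0$. Then $\Ch^3(X)\ne\Hg^3(X)$.

A resolution $Y$ of $X$ is obtained from $B\times\PP^1$ by blowing up $T_1\times0$, and then the strict transform of $T_2\times0$, which is again isomorphic to $T$. The motive of $Y$ is therefore a sum of Tate twists of $\one$ and $h(S)$. The Hodge conjecture holds on the threefold $S\times C$, so it holds on $Y\times C$.

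Finally, let $3\le p\le n-2$, and let $h$ be the hyperplane class of $\PP^{n-5}$. The class $\alpha h^{p-3}$ is nonzero and lies in $\Hg^p(X\times\PP^{n-5})$. By the projective bundle formula for $K_0$, it is not in $\Ch^p$. This proves Theorem~\ref{sharp}. \qed
\end{ex}

\begin{rmk}\label{BB}
If $S$ and $z$ are defined over $\Qbar$, then so is the fivefold $X$. Hence the equality $\Ch^3=\Hg^3$, for log terminal fivefolds over $\Qbar$, implies that the Albanese kernel of every surface over $\Qbar$ vanishes rationally. This is the conjecture of Bloch and Beilinson for $0$-cycles on surfaces.
\end{rmk}

\begin{thebibliography}{BCHM}

\bibitem[Am]{Am} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[A]{A} D. Arapura, \emph{A Lefschetz $(1,1)$ theorem for singular varieties}, arXiv:1605.00587.

\bibitem[AK]{AK} D. Arapura and S.-J. Kang, \emph{K\"ahler--de Rham cohomology and Chern classes}, Comm. Algebra 39 (2011).

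\bibitem[Ay]{Ay} J. Ayoub, \emph{L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I}, J. Reine Angew. Math. 693 (2014).

\bibitem[AZ]{AZ} J. Ayoub and S. Zucker, \emph{Relative Artin motives and the reductive Borel--Serre compactification of a locally symmetric variety}, Invent. Math. 188 (2012).

\bibitem[BRS]{BRS} L. Barbieri-Viale, A. Rosenschon and V. Srinivas, \emph{The N\'eron--Severi group of a proper seminormal complex variety}, Math. Z. 261 (2009).

\bibitem[BVS]{BVS} L. Barbieri-Viale and V. Srinivas, \emph{The N\'eron--Severi group and the mixed Hodge structure on $H^2$}, J. Reine Angew. Math. 450 (1994).

\bibitem[BK]{BK} F. Bernasconi and J. Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, arXiv:2012.08343.

\bibitem[B]{B} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

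\bibitem[BS]{BS} J. Biswas and V. Srinivas, \emph{A Lefschetz $(1,1)$ theorem for normal projective complex varieties}, Duke Math. J. 101 (2000).

\bibitem[BO]{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[BlS]{BlS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BPS]{BPS} A. Burke, M. Popa and W. Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem[CHSW]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting and C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. 167 (2008).

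\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DB]{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem[EM]{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[GNPP]{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual-Gainza and F. Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[H]{H} A. Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. 9 (2000); corrigendum, 13 (2004).

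\bibitem[J]{J} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[K1]{K1} J. Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, Electron. Res. Arch. 29 (2021).

\bibitem[K2]{K2} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ko]{Ko} S. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compos. Math. 118 (1999).

\bibitem[M]{M} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1968).

\bibitem[S]{S} M. Schwald, \emph{Low degree Hodge theory for klt varieties}, arXiv:1612.01919.

\bibitem[T]{T} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

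\bibitem[V]{V} V. Vologodsky, \emph{Hodge realizations of $1$-motives and the derived Albanese}, arXiv:0809.2830.

\bibitem[Z]{Z} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}
\end{document}
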